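\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\co{\colon\thinspace}
\def\d{\delta}
\def\e{\epsilon}
\def\g{\gamma}
\def\s{\sigma}
\def\M{\mathcal M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Nothing}[thm]{$\!\!\!$}
\newenvironment{para}[1]{\begin{Nothing}\rm\textbf{#1.}\ }{\end{Nothing}}
\begin{document}
\title{Finiteness in negative curvature without pinching constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite volume negatively pinched manifolds of dimension $\ge 3$
with a given fundamental group and bounded normalized entropy have finitely
many diffeomorphism types and do not collapse. The pinching is not assumed
to be uniform. In dimensions $\ge 4$ finiteness needs only a bound on the
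volume in units of the Margulis number, and the group may vary.
The main ingredient is a version of Cheeger's finiteness theorem in
dimension four with no lower curvature bound.
\end{abstract}

\section{Introduction}

Mostow rigidity says that a finite volume hyperbolic manifold of dimension
$n\ge 3$ can be recovered from its fundamental group.
Belegradek~\cite{Bel} found a substitute for variable curvature.
Given $a\le b<0$, he considered the class $\M_{a,b,\pi,n}$ of complete
finite volume $n$-manifolds with $a\le\sec\le b$ and fundamental group
$\pi$. He proved that it has finitely many diffeomorphism types and is
precompact in the $C^{1,\alpha}$ topology. We replace both constants
$a$ and $b$ by a single scale invariant inequality that does not
involve curvature.

For $n\ge 3$ let $\M_{\pi,n}$ be the union of the classes $\M_{a,b,\pi,n}$
over all $a\le b<0$, and let $\M_n$ be the union of the $\M_{\pi,n}$ over
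all $\pi$. Every closed negatively curved $n$-manifold belongs to $\M_n$.
For $\g\in\pi_1(M)$ and $x$ in the universal cover $\tilde M$, write
$d_\g(x)=d(x,\g x)$. The {\it entropy} of $M$ is
\[h(M)=\limsup_{R\to\infty}R^{-1}\log\#\{\g: d_\g(x)\le R\}.\]

\begin{thm}\label{main}
For any $n\ge 3$, $\pi$ and $\Lambda$, consider the manifolds
$M\in\M_{\pi,n}$ with $h(M)^n\vol(M)\le\Lambda$, scaled to have volume one.

(1) They have only finitely many diffeomorphism types.

(2) The lengths of their closed geodesics have a positive lower bound.
With suitable base points, any sequence of them subconverges in the pointed
Gromov-Hausdorff topology to a complete locally $\mathrm{CAT}(0)$
topological $n$-manifold $X$ with $\pi_1(X)\cong\pi$. If the manifolds are
closed, almost all terms of the subsequence are homeomorphic to $X$.
\end{thm}

The theorem applies to each class $\M_{a,b,\pi,n}$, since there
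$h\le(n-1)\sqrt{-a}$ and the volume is bounded~\cite[6.2]{Bel}.
It also applies to families whose pinching ratio tends to infinity
(see~\ref{examples}). In this generality we assert only Gromov-Hausdorff
convergence. For closed manifolds the hypothesis of (2) cannot be weakened,
because the conclusion implies it (see~\ref{converse}).

If $n\ge 4$, finiteness holds under a weaker hypothesis. Define the
{\it Margulis number} $\mu(M)$ to be the supremum of those $\e$ such that,
for every $x\in\tilde M$, the elements $\g$ with $d_\g(x)<\e$ generate a
virtually nilpotent group. We shall see that $\mu h$ has a positive lower
bound on $\M_{\pi,n}$.

\begin{thm}\label{margulis}
For any $n\ge 4$ and $\Lambda$, the manifolds $M\in\M_n$ with
$\vol(M)\le\Lambda\mu(M)^n$ have only finitely many diffeomorphism types.
\end{thm}

Here the fundamental group is not fixed. Hyperbolic Dehn filling shows that
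the statement is false for $n=3$.

Let us compare this with earlier work. Gromov~\cite{Gro} proved
diffeomorphism finiteness for closed manifolds with $-1\le\sec<0$, bounded
volume and $n\ge 4$. Fukaya~\cite{Fuk} extended it to open manifolds when
$n\ge 5$, and obtained homotopy finiteness when $n=4$. Bader, Gelander and
Sauer~\cite{BGSa} counted the homotopy types, and for $n\ge 5$ the
homeomorphism types. All three works assume a lower curvature bound, which
bounds $\mu$ below by the Margulis lemma. According to~\ref{margulis}, within
$\M_n$ no other consequence of that bound is needed for finiteness.
The idea of using entropy in place of a lower curvature bound was developed by
Besson, Courtois, Gallot and Sambusetti~\cite{BCGS1,BCGS2}. They prove
diffeomorphism finiteness for closed aspherical manifolds of dimension
$\ne 4$ with bounded entropy, diameter and hyperbolicity constant.
Their manifolds are more general than ours, but we bound neither the
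diameter nor the hyperbolicity constant, and we allow cusps and $n=4$.

As in~\cite{Bel}, part (1) of~\ref{main} is new only in dimension four.
In the other dimensions $\M_{\pi,n}$ itself has finitely many diffeomorphism
types, by geometrization or by the work of Farrell and Jones~\cite{FJ}.
To our knowledge, part (2) and Theorem~\ref{margulis} are new in every dimension.

Without a lower curvature bound the Cheeger-Gromov compactness theorem is not
available. Its place is taken by a relative version of the following result,
which does not require negative curvature.

\begin{thm}\label{cheeger}
For any $\kappa,r,V>0$, closed Riemannian $4$-manifolds with
$\sec\le\kappa$, $\inj\ge r$ and $\vol\le V$ have only finitely many
diffeomorphism types.
\end{thm}

Homeomorphism finiteness for this class is due to Grove, Petersen and
Wu~\cite{GPW}. Lytchak and Nagano~\cite{LN} showed that its limits are
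topological manifolds, and proved topological stability. These results do not
control smooth structures in dimension four. The counterpart
of~\ref{cheeger} for a lower curvature bound is a theorem of Pro and
Wilhelm~\cite{PW}.

To prove~\ref{cheeger} we use a minimum of convex functions as a Morse
function (cf.~\cite{GR}). Convexity survives in the limit and leaves only
finitely many critical points. The regular levels of the limit function are
topological $3$-manifolds. Here we adapt the method of~\cite{LN}, which goes
back to Perelman's stability theorem; see also~\cite{Fuj}. Passing a critical
point adds a star-shaped, hence standard, $4$-ball. So every smoothing
problem that arises is three-dimensional.

One would like to drop the entropy bound from~\ref{main} altogether.
We show in~\ref{examples} that (2) then fails in every dimension.
We have not been able to decide whether (1) remains true for $n=4$.

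Section 2 collects background. Sections 3 and 4 prove the relative version
of~\ref{cheeger}. Part (2) of~\ref{main} is proved in Section 5, and the
finiteness statements in Section 6. Section 7 discusses sharpness.

\section{Preliminaries}

For the facts in~\ref{groups} and~\ref{thick} see~\cite{BGS,Bow}.

\begin{para}{Virtually nilpotent subgroups}\label{groups}
Let $M\in\M_{\pi,n}$. The group $\pi$ is torsion free and is not virtually
nilpotent. Each nontrivial virtually nilpotent subgroup is contained in
exactly one maximal such subgroup $E$, and $E$ is its own normalizer.
Either $E$ is cyclic and translates an axis, or $E$ is parabolic and acts
cocompactly on the horospheres about a point at infinity.
The {\it radial geodesics} of $E$ are those which leave the axis
orthogonally or, respectively, issue from that point.

For $1\ne\g\in E$ the function $d_\g$ is smooth, convex and $2$-Lipschitz.
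Along a radial geodesic it has positive derivative (off the axis) and tends
to infinity. In the backward direction it tends to the translation length
of $\g$, which is zero if $E$ is parabolic.
\end{para}

\begin{para}{Thick parts}\label{thick}
Put $\d=\min_{\g\ne 1}d_\g=2\inj$ and $M_\e=\{\d\ge\e\}\subset M$.
At any point of $\tilde M$, all elements with $d_\g<\mu(M)$ lie in a single
$E$. Let $\e<\mu(M)$. The primitive closed geodesics shorter than $\e$ are
simple and disjoint, and their complement deformation retracts onto $M_\e$
along radial geodesics. Hence $M_\e$ is nonempty and connected. The map
$\pi_1(M_\e)\to\pi_1(M)$ is onto, and is an isomorphism if $n\ge 4$.
\end{para}

\begin{para}{Nets and nerves}\label{nets}
If $\sec\le\kappa$ and $s\le\min(\inj(x),\kappa^{-1/2})$, then
$\vol B(x,s)\ge c_ns^n$ by G\"unther's inequality. So in a manifold of volume
$\le V$, a set on which $\inj\ge r$ has, for $s\le\min(r,\kappa^{-1/2})$,
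an $s$-net with at most $C_nVs^{-n}$ points.
A finite union of open convex balls is homotopy equivalent to its nerve,
naturally with respect to subfamilies.
\end{para}

\begin{para}{Surfaces and $3$-manifolds}\label{top}
Let $Y_i\to Y$ be a Hausdorff convergent sequence of compact subsets of a
compact metric space $Z$, with $\dim Y<\infty$. Maps $Y\to Y_i$, defined for
large $i$, are called {\it small} if they converge uniformly to the inclusion.
The $Y_i$ are {\it uniformly locally contractible} if, for some $C$ and $s_0$,
every ball of radius $s<s_0$ in $Y_i$ contracts in the concentric ball of
radius $Cs$. We use the following known results.

(T1) If the $Y_i$ are uniformly locally contractible closed $k$-manifolds,
then $Y$ is an ANR homology $k$-manifold~\cite{Beg},~\cite[2.1]{GPW}.
In particular, $Y$ is a manifold if $k\le 2$.

(T2) If moreover $Y$ is a manifold and $k\le 3$, there are small
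homeomorphisms $Y\to Y_i$. Indeed,~\cite{Pet} gives small controlled homotopy
equivalences. By~\cite{Jak} and the Poincar\'e conjecture~\cite{MT}, these
are close to homeomorphisms (see~\cite[Section 4]{LN}).

(T3) A homeomorphism of a closed manifold which is close enough to the
identity is isotopic to it. If an embedding of an open subset is close enough
to the inclusion, then on a given compact set it agrees with a homeomorphism
close to the identity~\cite{EK}.

(T4) Suppose that the fibers of a proper map from a metric space to an
interval are closed surfaces. If there are small homeomorphisms from the
fiber over $s$ to the fibers over $s_k$ whenever $s_k\to s$, then the map is
a trivial bundle~\cite{DH}.

(T5) A homeomorphism of compact smooth manifolds of dimension $\le 3$ is
isotopic to a diffeomorphism, rel boundary if it is already a diffeomorphism
there~\cite{Moi,Mun}. Topologically isotopic diffeomorphisms of closed
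$3$-manifolds are smoothly isotopic, and every diffeomorphism of $S^3$
extends over $D^4$~\cite{Cer,Hat}.
\end{para}

\begin{lem}\label{rel}
Let $A_i\to A$ be compact $3$-manifolds in $Z$ with
$\partial A_i\to\partial A$, both sequences being uniformly locally
contractible. Then any small homeomorphisms
$\psi_i\co\partial A\to\partial A_i$ extend to small homeomorphisms $A\to A_i$.
\end{lem}
\begin{proof}
The doubles $A_i\times\{0,1\}\cup\partial A_i\times[0,1]\subset Z\times[0,1]$
are uniformly locally contractible and converge to the double of $A$.
Let $\Psi_i$ be the small homeomorphisms given by (T2). The embeddings
$\Psi_i^{-1}\circ(\psi_i\times\mathrm{id})$ of $\partial A\times(0,1)$
converge to the inclusion. So by (T3) we can correct $\Psi_i$, keeping it
small, to agree with $\psi_i$ on $\partial A\times\{1/2\}$. Restrict it to
the lower halves of the doubles. Using collars, identify these halves with
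$A$ and $A_i$ by homeomorphisms that are $1/i$-close to the projection to $Z$
and equal to it on the boundary.
\end{proof}

\section{Level sets}

This section and the next are devoted to the following theorem.
Taking $g_i\equiv 1$ and $t<1$ gives~\ref{cheeger}. Rounding is defined
in~\ref{ascending}.

\begin{thm}\label{stability}
Fix $\kappa,V,r_0,L,m>0$. Let $M_i$ be complete Riemannian $4$-manifolds with
$\sec\le\kappa$ and $\vol\le V$, and let $g_i\co M_i\to(-\infty,L]$ be
continuous. Suppose that on every ball $B(x,r_0)$ with $g_i(x)\ge 0$ we have
$\inj\ge r_0$, and $g_i$ is the minimum of $m$ smooth convex $L$-Lipschitz
functions. Then there are a subsequence and a finite set $\mathcal C$ with
the following property. For each $t>0$ outside $\mathcal C$ and all large
$i,j$, the sets $\{g_i\ge t\}$ and $\{g_j\ge t\}$ can be rounded to
diffeomorphic compact manifolds.
\end{thm}

\begin{para}{The limit space}
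Fix $R>0$ with $100R<\min(1,r_0,\kappa^{-1/2})$. Let $K_i=\{g_i\ge 0\}$, which
we may assume nonempty. Let $X_i$ be its closed $10R$-neighborhood, with the
metric $\min(d,1)$. By~\ref{nets} and Gromov's compactness theorem, we can
pass to a subsequence and embed all $X_i$ in a compact metric space $Z$ so
that $X_i\to X$, $K_i\to K$ and $g_i\to g$. By~\ref{nets}, $\dim X\le 4$.
Balls of radius $<10R$ centered in $K$ are convex and $\mathrm{CAT}(\kappa)$,
and their geodesics are limits of geodesics of $M_i$.

For each $x\in X$ fix points $x_i\to x$ of $X_i$, with $x_i\in K_i$ if
$x\in K$. A statement about $M_i$ holds {\it near} a compact set $P\subset X$
if it holds on $W\cap X_i$ for all large $i$, where $W$ is a fixed
neighborhood of $P$ in $Z$, and with constants independent of $i$.

Cover $K$ by finitely many balls $O=B(x,R)$, $x\in K$, which we call
{\it charts}. For each chart write $g_i=\min(b_i^1,\dots,b_i^m)$ on
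$B(x_i,r_0)$. Allowing repetitions, we may assume that each $b_i^l$ equals
$g_i$ somewhere. After passing to a subsequence, $b_i^l$ then converges to a
convex function $b^l$ on $B(x,10R)$. Let $\mathcal C$ be the set of numbers
$\inf_O\max_{l\in S}b^l$, where $O$ is a chart and
$\emptyset\ne S\subset\{1,\dots,m\}$. No further subsequences will be taken.
\end{para}

\begin{para}{Admissible functions}
A function on $X$ is {\it admissible} if it is given as
\[u=\min(g-a,\ d_{q^1}^2-a_1,\ \dots,\ d_{q^k}^2-a_k),\]
where $a>0$, $a_l<R^2$, $q^l\in K$, and $d_q$ is the distance from $q$.
The same formula with $g_i$ and $q_i^l$ defines $u_i$ on $M_i$. Put
\[Y=\{u=0\},\qquad Y_i=\{u_i=0\},\qquad Q_i=\{u_i\ge 0\}.\]
In a chart, $u$ is the minimum of the {\it branches} $b^l-a$ and
$d_{q^l}^2-a_l$. A branch is {\it active} at $x$ if it equals $u$ at $x$.
A branch $b$ which is active at $x\in Y$ is, on $B(x,2R)$, the limit of
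smooth convex uniformly Lipschitz branches $b_i$ of $u_i$. The active distance
branches are strictly convex there. Near $x$, only those $b_i$ can be active
for which $b$ is active at $x$.

A nonempty set $S$ of branches active at $x$ {\it descends} at $x$ if $x$ is
not a local minimum point of the function $\max S$. We call $x$ {\it regular}
if, in some chart, the set of all active branches descends at $x$.
Otherwise $x$ is {\it critical}. We call $u$ {\it regular} if all points of
$Y$ are regular.
\end{para}

\begin{para}{Ascending fields and rounding}\label{ascending}
Let $c>0$. A vector field $\xi$ on part of $M_i$, with $|\xi|\le 1$, is
{\it $c$-ascending} if $\langle\xi,\nabla b_i\rangle\ge c$ for every active
branch $b_i$. This says that the one-sided derivative of $u_i$ along $\xi$ is
$\ge c$, so it does not depend on the chart. The condition is preserved under
convex combinations of fields. By convexity of $b_i$,
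\begin{equation}\label{slope}
\langle\nabla b_i,\nabla d_{q_i}\rangle(z)\ge\frac{b_i(z)-b_i(q_i)}{d(z,q_i)}.
\end{equation}
Hence if all branches active at $x$ are smaller at a nearby point $q$, then
$\nabla d_{q_i}$ is $c$-ascending near $x$ for some $c$. If $u$ is regular, a
partition of unity gives smooth $c$-ascending fields $\xi_i$ near $Y$.
Then for large $i$ the set $Y_i$ is a closed topological $3$-manifold bounding $Q_i$.

A sufficiently fine mollification of $u_i$ has positive derivative along any
finite collection of ascending fields given on compact sets. Replacing $u_i$
by such a mollification turns $Q_i$ into a smooth manifold, its
{\it rounding}. We keep the name $Q_i$ and identify the new boundary with $Y_i$
along the flow of $\xi_i$. The mollification is taken so fine that this moves
points by less than $1/i$. Two roundings can be compared with a third, adapted
to both fields, by sliding along flow lines. So they differ by diffeomorphisms
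whose displacement on the boundary tends to zero.

For $y\in K$ and $0<r<R$, call the sphere $\{d_y=r\}$ {\it transverse} to $Y$
if near $Y\cap\{d_y=r\}$ there are $c$-ascending fields orthogonal to
$\nabla d_{y_i}$, for some $c$. It suffices to have $c$-ascending fields
there, together with $|\langle\nabla b_i,\nabla d_{y_i}\rangle|\le c/2$ for
all active $b_i$. Indeed, the orthogonal projections of the fields are then
$c/2$-ascending.
\end{para}

The next lemma plays the role of the extension property of strainer maps
in~\cite{LN}.

\begin{lem}\label{radial}
Let $b$ be a branch active at $y\in Y$, and let $\e>0$. If $z\ne y$ is close
enough to $y$, then near $z$
\[\left|\langle\nabla b_i,\nabla d_{y_i}\rangle-\frac{b(z)-b(y)}{d(y,z)}\right|<\e.\]
\end{lem}
\begin{proof}
On the compact space of unit speed geodesics $\alpha\co[0,R]\to X$ starting
at $y$, consider the functions $\phi_s(\alpha)=(b(\alpha(s))-b(y))/s$. They are
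bounded, and monotone in $s$. They are equicontinuous, because the curvature
bound gives $d(\alpha(s),\alpha'(s))\le 2sR^{-1}d(\alpha(R),\alpha'(R))$.
So they converge uniformly as $s\to 0$.

Let $s=d(y,z)<R/2$, and let $w_i\in M_i$ be any points tending to $z$.
Extend $[y_i,w_i]$ to a geodesic of length $R$, and let $\alpha$ be a
subsequential limit. The derivative of $b_i$ at $w_i$ along this geodesic lies
between its mean slopes on $[0,s]$ and $[s,2s]$. These tend to
$\phi_s(\alpha)=(b(z)-b(y))/s$ and to $2\phi_{2s}(\alpha)-\phi_s(\alpha)$.
For small $s$ the two limits differ by less than $\e/2$, whatever $\alpha$ is.
\end{proof}

\begin{prop}\label{levels}
Let $u$ be a regular admissible function.

(1) $Y$ is a closed $3$-manifold, and there are small homeomorphisms $Y\to Y_i$.

(2) Suppose that $\bar B(p,r)\subset\{g>0\}$ and that $\{d_p=r\}$ is
transverse to $Y$. Put
\[A=Y\cap\{d_p\le r\},\qquad A'=Y\cap\{d_p\ge r\},\qquad F=\{u\ge 0,\ d_p=r\},\]
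and define $A_i,A_i',F_i$ likewise. Then there are small homeomorphisms
$A\cup A'\cup F\to A_i\cup A_i'\cup F_i$ that respect the three pieces.
\end{prop}
\begin{proof}
Near $Y$ the flow of $\xi_i$ gives a retraction onto $Y_i$ that moves a point
$z$ by at most $|u_i(z)|/c$. Applying it to points that tend to a point of
$Y$ shows that $Y_i\to Y$. Composing it with geodesic contractions of small
balls shows that the $Y_i$ are uniformly locally contractible. By (T1), $Y$ is
a homology $3$-manifold.

Now let $\{d_y=r\}$ be any sphere transverse to $Y$. For $(\tau,s)$ close to
$(0,r)$ and large $i$, the set $\Sigma_i^{\tau,s}=\{u_i=\tau,\ d_{y_i}=s\}$ is
a closed surface. We retract onto it in two moves: first radially to the
sphere of radius $s$, then along the ascending field tangent to that sphere.
A point $z$ moves by at most a constant times
$|u_i(z)-\tau|+|d_{y_i}(z)-s|$. As before, if $(\tau_i,s_i)\to(\tau,s)$, then
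the surfaces $\Sigma_i^{\tau_i,s_i}$ are uniformly locally contractible and
converge to $\Sigma^{\tau,s}=\{u=\tau,\ d_y=s\}$. By (T1) and (T2) the limit is
a surface, and there are small homeomorphisms
$\Sigma^{\tau,s}\to\Sigma_i^{\tau_i,s_i}$.

Given $(\tau_k,s_k)\to(\tau,s)$, choose $i_k\to\infty$ so that
$\Sigma_{i_k}^{\tau_k,s_k}$ is homeomorphic to $\Sigma^{\tau_k,s_k}$ by a map
moving points less than $1/k$. Composing, we get small homeomorphisms
$\Sigma^{\tau,s}\to\Sigma^{\tau_k,s_k}$. By (T4), $d_y|_Y$ is a bundle over a
neighborhood of $r$, and $u|_{\{d_y=r\}}$ is a bundle over a neighborhood of $0$.

To prove (1), fix $y\in Y$. If $z\in Y$ is close to $y$, every branch $b$
active at $z$ is active at $y$, so $b(z)=b(y)=0$. By~\ref{radial} with
$\e=c/2$, all small spheres about $y$ are transverse to $Y$. Hence a punctured
neighborhood of $y$ in $Y$ is a trivial bundle over some $(0,r]$, and the
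neighborhood itself is the cone over a closed surface. Since $Y$ is a homology
$3$-manifold, this surface is $S^2$. Thus $Y$ is a manifold, and (T2) applies.

To prove (2), let $\Sigma=Y\cap\{d_p=r\}$. For small $a'\notin\mathcal C$ the
function $\min(g-a',d_p^2-r^2)$ is regular, and $\{d_p=r\}$ is a union of
components of its zero set. So this sphere is a $3$-manifold by (1). The two
bundle structures show that $A$, $A'$ and $F$ are manifolds with boundary
$\Sigma$. Near $\Sigma$ we retract onto $A_i$ or $A_i'$ by the two moves above,
making the radial move only for points on the wrong side of the sphere.
For $F_i$ we make the second move only where $u_i<0$. Away from $\Sigma$ we use
the retraction onto $Y_i$ or onto the sphere. It follows that the pieces are
uniformly locally contractible and converge to $A$, $A'$ and $F$.
Choose small homeomorphisms on $\Sigma$, and extend them over each piece
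by~\ref{rel}.
\end{proof}

\section{Stability in dimension four}

Let $u$ be a regular admissible function, with small homeomorphisms
$\psi_i\co Y\to Y_i$. We call $u$ {\it stable} if for all large $i,j$ there
is a diffeomorphism $Q_i\to Q_j$ whose restriction to the boundary is
topologically isotopic to $\psi_j\psi_i^{-1}$. By (T3) this depends neither
on the $\psi_i$ nor on the roundings.

\begin{lem}\label{isotopy}
Let $u^\tau$ be regular admissible functions that differ only in the constants
$a,a_l$, and let these depend continuously on a parameter $\tau$ in an
interval. If one $u^\tau$ is stable, then all are.
\end{lem}
\begin{proof}
Fix a parameter $\s$. For $\tau$ close to $\s$, the only branches of $u_i^\tau$
that can be active near a point $x\in Y^\s$ come from branches of $u^\s$ active
at $x$. So the fields built in~\ref{ascending} for $u^\s$ are also
$c$-ascending for $u^\tau$ on a fixed neighborhood of $Y^\s$. This neighborhood
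contains $Y^\tau$. Sliding along flow lines gives diffeomorphisms
$\Phi_i\co Q_i^\s\to Q_i^\tau$ that move boundary points by at most
$c^{-1}\sup|u^\tau-u^\s|+o(1)$. Therefore the homeomorphism
\[(\psi_j^\s)^{-1}\Phi_j^{-1}\psi_j^\tau(\psi_i^\tau)^{-1}\Phi_i\psi_i^\s\]
of the fixed manifold $Y^\s$ moves points by at most
$2c^{-1}\sup|u^\tau-u^\s|+o(1)$. By (T3) it is isotopic to the identity when
$\tau$ is close to $\s$ and $i,j$ are large. For such $\tau$, transporting
diffeomorphisms by $\Phi_i$ and $\Phi_j$ shows that $u^\tau$ is stable if and
only if $u^\s$ is. Since the interval is connected, the lemma follows.
\end{proof}

Fix $t>0$ outside $\mathcal C$. Choose $0<\rho<R$ so that $[t,t+2\rho^2]$ misses
$\mathcal C$. Cover $\{g\ge t\}$ by finitely many open balls $B(q^l,\rho)$
centered in it, and put
\[f=\min(g-t,\ \rho^2+d_{q^1}^2,\ \dots,\ \rho^2+d_{q^k}^2).\]
Then $f<2\rho^2$ and $\{f_i\ge 0\}=\{g_i\ge t\}$. The function $f-\tau$ is
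admissible for $\tau\in[0,2\rho^2]$.

\begin{lem}\label{critical}
Let $f(p)\ge 0$, and let $S$ be a nonempty set of branches of $f$ in a chart,
all active at $p$. Then either $S$ descends at $p$, or $p$ is a strict local
minimum point of $\max S$. The set $\{f\ge 0\}$ contains only finitely many
critical points, and $f\ge\rho^2$ at each of them.
\end{lem}
\begin{proof}
Since $t+f(p)\notin\mathcal C$, no maximum of branches coming from $g$ has
$f(p)$ as a local minimum value. In particular, at a critical point some
distance branch is active, so $f\ge\rho^2$ there.

Suppose that $p$ is a local minimum point of $\max S$ which is not strict.
By convexity $\max S\equiv f(p)$ on a short segment of local minimum points.
At its midpoint the strictly convex branches are less than $f(p)$. So the
maximum of the remaining branches has $f(p)$ as a local minimum value, which
we have just excluded.

Thus a critical point in a chart $O$, with set of active branches $S$, is a
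strict local minimum point of $\max S$. It is then the unique minimum point of
$\max S$ on the convex intersection of $O$ with the balls $B(q^l,\rho)$ that
occur in $S$. There are only finitely many pairs $(O,S)$.
\end{proof}

\begin{lem}\label{crossing}
Let $s$ be the only critical value of $f$ in
$[s-\eta,s+\eta]\subset(0,2\rho^2)$. If $f-(s+\eta)$ is stable, then so is
$f-(s-\eta)$.
\end{lem}
\begin{proof}
We write the proof for a single critical point $p$ on the level $s$. If there
are several, we work in disjoint balls about all of them at once, with the
same $c$ and $r$.

Fix a chart at $p$. There are $c,r_1>0$ such that every set $S$ that descends
at $p$ has a point $q_S$ with $d(p,q_S)=r_1$ and $\max S(q_S)\le s-2cr_1$.
Put $\theta=c/4$. Choose $r<\min(r_1,R,\eta/\theta)$ so small that the ball
$B=\bar B(p,r)$ lies in the chart and the following hold at all $z\in B$.

(a) Only branches active at $p$ are active at $z$, and $|f(z)-s|<\eta$.

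(b) If $S$ descends at $p$ and $b\in S$, then $b(z)-b(q_S)>c\,d(z,q_S)$.

(c) If $z\ne p$, the estimate of~\ref{radial} holds with $y=p$ and
$\e=\theta/2$ for all branches active at $p$.

If $z\in B\setminus\{p\}$ and $f(z)\le s$, then the set $S(z)$ of branches
active at $z$ descends at $p$. This follows from~\ref{critical}, because
$\max S(z)\le s$ on $[p,z]$.

{\it Removing the ball.} Put $\s=s-\theta r$, and for $\tau\in[\s,s+\eta]$ let
\[u^\tau=\min(f-\tau,\ d_p^2-r^2).\]
We claim that $u^\tau$ is regular. Let $u^\tau(z)=0$. If $z\notin B$, then $z$
is a regular point of $f$. Otherwise $d_p(z)=r$, and by convexity it is enough
to find a point of $B$ at which all branches of $u^\tau$ active at $z$ are
negative. If $f(z)>\tau$ or $\tau>s$, take $p$. If $f(z)=\tau\le s$, take the
point of $[p,q_{S(z)}]$ at distance $r/2$ from $p$, where
$\max S(z)\le s-cr<\tau$. This proves the claim. By (a), $u^{s+\eta}$ and
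$f-(s+\eta)$ define the same $Q_i$ for large $i$. So $u^\s$ is stable
by~\ref{isotopy}.

{\it The missing piece.} From now on $Q_i$ and $Y_i$ refer to $f-\s$. We have
$Q_i=Q_i'\cup D_i$, where
\[Q_i'=\{u_i^\s\ge 0\},\qquad D_i=\{f_i\ge\s,\ d_{p_i}\le r\}.\]
Let $z\in B$ with $f(z)=\s$, and let $b\in S(z)$. By (c), near $z$
\begin{equation}\label{star}
\left|\langle\nabla b_i,\nabla d_{p_i}\rangle+\frac{\theta r}{d(p,z)}\right|<\frac\theta2.
\end{equation}
If $d(p,z)=r$, this gives
$|\langle\nabla b_i,\nabla d_{p_i}\rangle|<2\theta=c/2$. By (b)
and~(\ref{slope}) there are $c$-ascending fields near $z$. So the sphere
$\{d_p=r\}$ is transverse to $Y=\{f=\s\}$.

For arbitrary $z\in Y\cap B$, (\ref{star}) shows that $-\nabla d_{p_i}$ is
$\theta/2$-ascending near $z$. Mollify $f_i$, preserving both properties, and
identify the old and new levels along an ascending field that is tangent to
the sphere. Along each geodesic of length $r$ from $p_i$, the function $f_i$
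starts above $\s$ and has negative derivative wherever it equals $\s$. Hence in
exponential coordinates $D_i$ is star-shaped about $p_i$, and both faces of its
boundary are transverse to the rays. With its corner rounded, $D_i$ is
therefore diffeomorphic to $D^4$.

{\it Gluing.} In the notation of~\ref{levels}(2),
\[\partial Q_i=A_i\cup A_i',\qquad\partial Q_i'=A_i'\cup F_i,\qquad
\partial D_i=A_i\cup F_i.\]
Let $\psi_i$ be the small homeomorphisms given there. Apply (T5) first to the
common boundary surface and then to the three pieces. This isotopes
$\psi_j\psi_i^{-1}$, respecting the pieces, to a map $\chi$ which is a
diffeomorphism on each piece and a product on collars of the surface.
Extend $\chi$ as a product to a diffeomorphism between collar neighborhoods of
$\partial Q_i\cup F_i$ and $\partial Q_j\cup F_j$.

The complement of this neighborhood in $Q_i$ consists of rounded copies of
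$Q_i'$ and $D_i$. Since $u^\s$ is stable, the map on $\partial Q_i'$ is
topologically isotopic to the restriction of a diffeomorphism $Q_i'\to Q_j'$.
By (T5) it is smoothly isotopic to that restriction, so it extends over $Q_i'$.
It extends over the ball $D_i$, again by (T5). We obtain a diffeomorphism
$Q_i\to Q_j$ equal to $\chi$ on the boundary. Thus $f-\s$ is stable, and
by~\ref{isotopy} so is $f-(s-\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
The function $f-2\rho^2$ is stable, because its sets $Q_i$ are empty for large
$i$. Lower $\tau$ from $2\rho^2$ to $0$. By~\ref{critical} we meet finitely
many critical values, all of them in $(0,2\rho^2)$. Use~\ref{isotopy} between
them and~\ref{crossing} at each one. It follows that $f$ is stable, and
$\{f_i\ge 0\}=\{g_i\ge t\}$.
\end{proof}

\section{Convergence under an entropy bound}

We now return to arbitrary $n\ge 3$. The following estimate is in the spirit
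of~\cite{BCGS1}.

\begin{lem}\label{collar}
There is $\ell=\ell(\pi,n)$ with the following property. Let $M\in\M_{\pi,n}$
have entropy $h$, and let $\g,\beta\in\pi_1(M)$ generate a group which is not
virtually nilpotent. Then for every $x\in\tilde M$
\[e^{-\ell h\,d_\g(x)}+e^{-\ell h\max(d_\g(x),d_\beta(x))}\le 1.\]
In particular, $\mu(M)h(M)\ge\ell^{-1}\log 2$.
\end{lem}
\begin{proof}
Apply the theorem of Dey, Kapovich and Liu~\cite[1.1]{DKL} to one fixed member
of $\M_{\pi,n}$. It gives $\ell$ such that for any such pair $\g,\beta$ there
are $N\le\ell$ and a word $\omega$ of length $\le\ell$ in $\g,\beta$ for which
$\g^N$ and $\omega$ generate a free group of rank two. This is a property of
the abstract group $\pi$, so we may use it in $M$. For $s>h$ the series
$\sum_{\alpha\in\pi}e^{-sd_\alpha(x)}$ converges. By the triangle inequality,
the positive words in $\g^N$ and $\omega$ contribute at least
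$\sum_k(e^{-sd_{\g^N}(x)}+e^{-sd_\omega(x)})^k$. The inequality follows on
letting $s\to h$.

Consequently any two elements that move $x$ by less than $(\ell h)^{-1}\log 2$
generate a virtually nilpotent group. By~\ref{groups}, all such elements lie
in one $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $M_i\in\M_{\pi,n}$ have volume one and entropy $\le H$. By~\ref{collar}
there is $\e_*>0$ with $2\e_*<\mu(M_i)$ for all $i$. Each primitive closed
geodesic shorter than $\e_*$ is surrounded by a tube on whose boundary
$\d=\e_*$. The boundaries of different tubes are at least $\e_*/2$ apart, so
by~\ref{nets} their number is bounded. Pass to a subsequence along which the
number of these geodesics is constant and their lengths converge. Suppose that
exactly $k$ of the lengths tend to zero, and let $C_i$ be the complement of
these $k$ geodesics. By~\ref{thick} there is $\e\in(0,\e_*)$ such that, for
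each $\e'\in(0,\e]$ and all large $i$, the inclusion
$(M_i)_{\e'}\subset C_i$ is a homotopy equivalence. We shall prove that $k=0$.

{\it The limit.} Pick $p_i\in(M_i)_\e$. Each thick part $(M_i)_{\e'}$ is
connected, carries $\pi_1(M_i)$, and is covered by a bounded number of small
convex balls. So its diameter is bounded independently of $i$, and $\pi_1(M_i)$
is generated by loops at $p_i$ of length at most some fixed $D$.

Let $x$ be within distance $T$ of the lift of $p_i$, and let $d_\g(x)=\d(x)$.
Some generator $\beta$ lies outside the maximal virtually nilpotent subgroup
containing $\g$. Since $d_\g(x)\le d_\beta(x)\le D+2T$, Lemma~\ref{collar} gives
\[e^{-\ell H\d(x)}\le 1-e^{-\ell H(D+2T)}.\]
Thus the injectivity radius is uniformly bounded below on $B(p_i,T)$.
By~\ref{nets}, $(M_i,p_i)$ subconverges to a proper locally $\mathrm{CAT}(0)$
space $X$, and the functions $\d$ converge to a positive function $\d$ on $X$.
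A geodesic of bounded length from $p_i$ is approximated by one of boundedly many
chains of net points. Hence the universal covers also subconverge to a proper
space, which is locally isometric to $X$. By~\cite[1.3]{LN}, a proper limit of
complete $n$-manifolds with $\sec\le\kappa$ and $\inj\ge r$ is a topological
$n$-manifold, and if it is compact it is homeomorphic to almost all of them.
So $X$ is a manifold. It is aspherical by the Cartan-Hadamard theorem.

{\it Homotopy groups.} We claim that $\pi_j(X)\cong\pi_j(C_i)$ for all $j$ and
large $i$. Put $\e_l=2^{-l}\e$. For each $l\ge 0$ cover the compact set
$\{\d\ge\e_l\}\subset X$ by finitely many open balls of radius $\e_l/20$
centered in it. Multiply all radii by a common factor in $(1,2)$. By avoiding
countably many factors, we ensure that finitely many of the balls intersect
whenever the corresponding closed balls do. Let $U^l$ be the union of the balls
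chosen at stages $\le l$, and let $U_i^l$ be the union of the corresponding
balls of $M_i$. For fixed $l$ and large $i$ these two families have the same
nerve, and
\[(M_i)_{\e_l}\subset U_i^l\subset(M_i)_{\e_{l+1}}.\]
So $\pi_j(U_i^l)\to\pi_j(U_i^{l+1})$ is a surjection onto
$\pi_j((M_i)_{\e_{l+1}})=\pi_j(C_i)$ followed by an injection. By~\ref{nets},
the image $I_l$ of $\pi_j(U^l)\to\pi_j(U^{l+1})$ is isomorphic to $\pi_j(C_i)$
for large $i$, and $I_l\to I_{l+1}$ is an isomorphism. Since the $U^l$ exhaust
$X$, we get $\pi_j(X)=I_0$, which proves the claim.

If $n\ge 4$ and $k>0$, a small sphere linking one of the removed geodesics is
nontrivial in $\pi_{n-2}(C_i)$, because its lift links an axis in $\tilde M_i$.
This contradicts the asphericity of $X$.

{\it Dimension three.} Suppose that $n=3$ and $k>0$. Passing to orientation
covers and a subsequence, we may assume that the $M_i$ are orientable. By
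geometrization~\cite{MT} and Mostow-Prasad rigidity, they are all diffeomorphic
to one finite volume hyperbolic manifold. Let $\Gamma=\pi_1(X)$. The
epimorphism $\Gamma\cong\pi_1(C_i)\to\pi_1(M_i)$ takes a fixed loop to nearby
loops of bounded length. If infinitely many of these were null-homotopic, the
geodesic cones over their lifts would give uniformly Lipschitz discs, and in
the limit a null-homotopy in $X$. So each nontrivial element of $\Gamma$
survives in $\pi_1(M_i)$ for large $i$. Commutation is transitive on the
nontrivial elements of $\pi_1(M_i)$, and hence on those of $\Gamma$.

The manifold $C_i$ is aspherical, so it is the interior of a compact
irreducible manifold bounded by tori. These are incompressible, as $\Gamma$ is
not cyclic. A Seifert piece of the JSJ decomposition would give a nonabelian
subgroup of $\Gamma$ with an infinite cyclic normal subgroup $\langle z\rangle$.
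But for $\alpha\ne 1$ in such a subgroup, $\alpha^2\ne 1$ commutes with both
$\alpha$ and $z$. Transitivity makes $z$ central, and then makes the subgroup
abelian. So all pieces are hyperbolic, and there are no essential annuli.
By Johannson's theorem~\cite{Joh}, the isomorphisms
$\pi_1(C_i)\cong\Gamma\cong\pi_1(C_j)$ are induced by homeomorphisms.

After passing to a subsequence, the $M_i$ are therefore Dehn fillings of $k$
fixed ends of one manifold $C$. The slopes tend to infinity, since each
nontrivial element eventually survives. By Thurston's Dehn surgery
theorem~\cite{Thu}, the filled pieces are hyperbolic for large $i$, with core
geodesics whose lengths tend to zero. A JSJ torus of $C$ would remain essential
in $M_i$, so there is none. Hence the hyperbolic metrics on the $M_i$ have
arbitrarily short closed geodesics. This contradicts Mostow-Prasad rigidity.

Thus $k=0$ in all cases, and $\pi_1(X)\cong\pi_1(M_i)\cong\pi$. Since the
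sequence was arbitrary, the lengths of closed geodesics are bounded below on
the whole class. If the $M_i$ are closed, their injectivity radii are then
bounded below and their diameters above. So $X$ is compact,
and~\cite[1.3]{LN} gives the last assertion.
\end{proof}

\section{Diffeomorphism finiteness}

Under the hypothesis of~\ref{margulis} we have no bound on the number of almost
shortest loops at a point, so we cannot simply apply~\ref{stability} to $\d$.
The following lemma provides a replacement.

\begin{lem}\label{function}
For every $V$ there is $m$ with the following property. Let $M\in\M_4$ have
$\mu(M)=10$ and $\vol(M)\le V$. Then there are a conjugation invariant set
$\mathcal F\subset\pi_1(M)\setminus\{1\}$ and conjugation invariant weights
$w(\g)\in\{1,4\}$ such that the function
\[G=\min\Big(5,\ \min_{\g\in\mathcal F}w(\g)d_\g\Big)\]
on $M$ satisfies the following. On every ball $B(x,10^{-3})$ with $G(x)\ge 2$
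we have $\inj\ge 10^{-3}$, and $G$ is the minimum of $m$ smooth convex
$8$-Lipschitz functions.
\end{lem}
\begin{proof}
A maximal virtually nilpotent subgroup $E$ is either cyclic or an almost
Bieberbach group of dimension three. Its maximal normal nilpotent subgroup
$E_0$ has class $\le 2$. The finite group $E/E_0$ embeds in
$GL_3(\mathbb Z)$, so it has order $\le 48$ (see~\cite{Dek}).
For $1\ne\g\in E_0$ put $w(\g)=1$ if $\g$ is central in $E_0$, and $w(\g)=4$
otherwise. Let $\d^*$ be the minimum of $w(\g)d_\g$ over all such $\g$ and all
$E$. Then $\d^*$ is $8$-Lipschitz, and $\d\le\d^*\le 192\,\d$.

By~\ref{nets} the set $\{1\le\d^*\le 5\}\subset M$ has a $0.01$-net with at most
$N=N(V)$ points. At a lift of each net point choose an element that realizes
$\d^*$. Let $\mathcal F$ be the union of the conjugacy classes of these
elements. We claim that
\begin{equation}\label{approx}
G\le\max(\d^*,1)+0.16.
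\end{equation}
This is clear where $\d^*\ge 1$. If $\d^*(x)<1$ is realized in $E_0$, follow a
radial geodesic of $E$ from $x$ to the point $x'$ where
$\min_{E_0\setminus\{1\}}w(\g)d_\g=1$. All elements moving $x'$ by less than
$10$ lie in $E$. So $\d^*(x')=1$, and some $\g\in\mathcal F\cap E$ has
$w(\g)d_\g(x')\le 1.16$. Since $d_\g(x)\le d_\g(x')$, this proves~(\ref{approx}).

Now let $x\in\tilde M$ and $G(x)\ge 2$. Then $\d^*(x)\ge 1.84$, so
$\d(x)>0.009$, which gives the bound on the injectivity radius. Call
$\g\in\mathcal F$ {\it relevant} if $w(\g)d_\g=G$ somewhere in $B(x,10^{-3})$.
For a relevant $\g$,
\[w(\g)d_\g(x)\le G(x)+0.016<\min(10,\ 2\d^*(x)).\]
So all relevant elements lie in one $E_0$. By~\ref{groups}, nontrivial elements
of $E$ that are conjugate in $\pi_1(M)$ are conjugate in $E$. Hence
$\mathcal F\cap E$ consists of at most $48N$ conjugacy classes of $E_0$.

Each of these classes contains at most one relevant element. Indeed, two
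distinct elements $\g,\g'$ of a class are noncentral, while $z=\g^{-1}\g'$ is a
commutator and so is central. If both were relevant, we would have
$w(z)d_z(x)\le d_\g(x)+d_{\g'}(x)<\d^*(x)$, which is absurd. So we can take
$m=48N+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{margulis}]
Scale the manifolds so that $\mu=10$. Their volumes are then bounded.

Let $n=4$, and take any sequence $M_i$ in the class. Apply~\ref{stability} to
$g_i=G_i-2$, where $G_i$ is given by~\ref{function}. For some $t\in(0,1)$ and
infinitely many $i$, the set $\{G_i\ge 2+t\}$ has an ascending field along its
boundary, and its rounding is diffeomorphic to a fixed compact manifold $Q$.

The preimage of $\{G_i\le 2+t\}$ in $\tilde M_i$ is the disjoint union of the sets
\[T_E=\Big\{\min_{\g\in\mathcal F\cap E}w(\g)d_\g\le 2+t\Big\}.\]
If $E$ is cyclic, the gradients of these $d_\g$ vanish on its axis, so the
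level $2+t$ misses the axis. By~\ref{groups}, if $T_E$ is nonempty, each radial
geodesic of $E$ starts in $T_E$ and leaves it exactly once, and the radial field
is ascending along $\partial T_E$. This field is at least $C^1$, and we may
choose the rounding transverse to it. Hence $T_E/E$ is a $D^3$-bundle over $S^1$
if $E$ is cyclic, and is the product of its boundary with a half-line if $E$ is
parabolic.

So $M_i$ is obtained from $Q$ by attaching to each boundary component either an
open collar or one of the two $D^3$-bundles over $S^1$. The mapping class
groups of both $S^2$-bundles over $S^1$ are finite~\cite{Glu,KR}. Thus only
finitely many smooth manifolds arise in this way. It follows that the class
contains no infinite sequence of pairwise nondiffeomorphic manifolds.

Let $n\ge 5$, and let $M$ be in the class. Cover the thick part $M_1$ by a
bounded number of balls of radius $1/10$ centered in it. Their union $U$ lies
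in $M_{1/2}$. Add a bounded number of balls of radius $1/20$ centered in
$M_{1/2}$ to get a set $U'\supset M_{1/2}$. By~\ref{thick}, the map
$\pi_1(U)\to\pi_1(M_{1/2})\cong\pi_1(M)$ is onto, and
$\pi_1(M_{1/2})\to\pi_1(U')$ is injective. So $\pi_1(M)$ is the image of
$\pi_1(U)\to\pi_1(U')$, which is determined by a pair of nerves of bounded size.
Thus only finitely many groups $\pi$ occur. For $n\ge 5$ all members of
$\M_{\pi,n}$ are homeomorphic~\cite{FJ}. Finally, a manifold of dimension
$\ge 5$ with the homotopy type of a finite complex has only finitely many
smooth structures up to diffeomorphism~\cite{KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By~\ref{collar} we have $\vol(M)\le\Lambda(\ell/\log 2)^n\mu(M)^n$.
So~\ref{margulis} applies when $n\ge 4$. For $n=3$ all members of $\M_{\pi,3}$
are diffeomorphic, by geometrization and Mostow-Prasad rigidity.
\end{proof}

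\section{Sharpness}

\begin{cor}\label{converse}
A family of closed manifolds of volume one in $\M_{\pi,n}$ has bounded entropy
if and only if the lengths of its closed geodesics have a positive lower bound.
\end{cor}
\begin{proof}
One implication is in~\ref{main}. The other is a standard count
(cf.~\cite{Sab}). If $\d\ge s$, choose an $s/10$-net with $N\le C_ns^{-n}$
points. Divide a based loop of length $\le T$ into $\lceil 10T/s\rceil$ equal
arcs, and record a nearest net point to each division point. Two loops with the
same record stay less than $s/2$ apart, so they are homotopic. Hence
$h\le 10s^{-1}\log N$.
\end{proof}

\begin{para}{Examples}\label{examples}
For each $n\ge 3$ there is a closed hyperbolic $n$-manifold $M$ containing a
two-sided closed totally geodesic hypersurface $N$ whose $3$-neighborhood is an
embedded collar~\cite{GT}. On the collar the metric is
$dt^2+\cosh^2(t)\,ds_N^2$. Replace $\cosh$ by a smooth positive even function
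$\varphi$ with $\varphi''>0$ that equals $\cosh t$ for $|t|\ge 2$. The new
sectional curvatures are convex combinations of $-\varphi''/\varphi$ and
$-(1+\varphi'^2)/\varphi^2$, so they are negative. The volume stays between two
positive constants. Since $\cosh 2<2\sinh 2$, the value $\varphi(0)$ can be any
number in $(0,1]$.

First keep $\varphi(0)=1$, and let $\varphi''(0)$ tend to $0$ or to $\infty$.
On $[-2,2]$ we have $1\le\varphi\le\cosh 2$. So the metrics are uniformly
bi-Lipschitz to the hyperbolic one, and $h^n\vol$ is bounded.
Theorem~\ref{main} applies to these metrics, although no rescaling puts them
in a single class $\M_{a,b,\pi,n}$.

Next let $\varphi(0)\to 0$, with $\varphi$ converging to a function that is
positive for $t\ne 0$. The closed geodesics of $N$ become arbitrarily short.
The limit space is $M$ with $N$ crushed to a point. That point separates its
small neighborhoods, so the limit is not a manifold. Thus part (2)
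of~\ref{main} is false without the entropy bound. Moreover $\mu\to 0$ along
this family, so $\vol/\mu^n$ need not be bounded on $\M_{\pi,n}$. This is
why~\ref{margulis} does not settle whether $\M_{\pi,4}$ always has finitely
many diffeomorphism types.
\end{para}

\small
\begin{thebibliography}{BCGS2}
\bibitem[BGSa]{BGSa} U.~Bader, T.~Gelander and R.~Sauer, \emph{Homology and homotopy complexity in negative curvature}, J. Eur. Math. Soc. 22 (2020).
\bibitem[BGS]{BGS} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.
\bibitem[Beg]{Beg} E.~Begle, \emph{Regular convergence}, Duke Math. J. 11 (1944).
\bibitem[Bel]{Bel} I.~Belegradek, \emph{On Mostow rigidity for variable negative curvature}, arXiv:math/0003091.
\bibitem[BCGS1]{BCGS1} G.~Besson, G.~Courtois, S.~Gallot and A.~Sambusetti, \emph{Curvature-free Margulis lemma for Gromov-hyperbolic spaces}, arXiv:1712.08386.
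\bibitem[BCGS2]{BCGS2} G.~Besson, G.~Courtois, S.~Gallot and A.~Sambusetti, \emph{Finiteness theorems for Gromov-hyperbolic spaces and groups}, arXiv:2109.13025.
\bibitem[Bow]{Bow} B.~Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).
\bibitem[Cer]{Cer} J.~Cerf, \emph{Groupes d'automorphismes et groupes de diff\'eomorphismes des vari\'et\'es compactes de dimension 3}, Bull. Soc. Math. France 87 (1959); \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, 1968.
\bibitem[Dek]{Dek} K.~Dekimpe, \emph{Almost-Bieberbach groups: affine and polynomial structures}, Lecture Notes in Math. 1639, 1996.
\bibitem[DKL]{DKL} S.~Dey, M.~Kapovich and B.~Liu, \emph{Ping-pong in Hadamard manifolds}, M\"unster J. Math. 12 (2019), arXiv:1806.07020.
\bibitem[DH]{DH} E.~Dyer and M.-E.~Hamstrom, \emph{Completely regular mappings}, Fund. Math. 45 (1958).
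\bibitem[EK]{EK} R.~Edwards and R.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).
\bibitem[FJ]{FJ} F.~T.~Farrell and L.~Jones, \emph{Topological rigidity for compact non-positively curved manifolds}, Proc. Sympos. Pure Math. 54 (1993); \emph{Rigidity for aspherical manifolds with $\pi_1\subset GL_m(\mathbb R)$}, Asian J. Math. 2 (1998).
\bibitem[Fuj]{Fuj} T.~Fujioka, \emph{Noncritical maps on geodesically complete spaces with curvature bounded above}, arXiv:2107.08859.
\bibitem[Fuk]{Fuk} K.~Fukaya, \emph{A finiteness theorem for negatively curved manifolds}, J. Differential Geom. 20 (1984).
\bibitem[GR]{GR} V.~Gershkovich and H.~Rubinstein, \emph{Morse theory for Min-type functions}, Asian J. Math. 1 (1997).
\bibitem[Glu]{Glu} H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. 104 (1962).
\bibitem[Gro]{Gro} M.~Gromov, \emph{Manifolds of negative curvature}, J. Differential Geom. 13 (1978).
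\bibitem[GT]{GT} M.~Gromov and W.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987).
\bibitem[GPW]{GPW} K.~Grove, P.~Petersen and J.-Y.~Wu, \emph{Geometric finiteness theorems via controlled topology}, Invent. Math. 99 (1990); erratum, 104 (1991).
\bibitem[Hat]{Hat} A.~Hatcher, \emph{A proof of the Smale conjecture}, Ann. of Math. 117 (1983).
\bibitem[Jak]{Jak} W.~Jakobsche, \emph{Approximating homotopy equivalences of surfaces by homeomorphisms}, Fund. Math. 118 (1983); \emph{Approximating homotopy equivalences of 3-manifolds by homeomorphisms}, Fund. Math. 130 (1988).
\bibitem[Joh]{Joh} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, 1979.
\bibitem[KR]{KR} M.~H.~Kim and F.~Raymond, \emph{The diffeotopy group of the twisted 2-sphere bundle over the circle}, Trans. Amer. Math. Soc. 322 (1990).
\bibitem[KS]{KS} R.~Kirby and L.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton Univ. Press, 1977.
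\bibitem[LN]{LN} A.~Lytchak and K.~Nagano, \emph{Topological regularity of spaces with an upper curvature bound}, J. Eur. Math. Soc. 24 (2022), arXiv:1809.06183.
\bibitem[Moi]{Moi} E.~Moise, \emph{Geometric topology in dimensions 2 and 3}, Springer, 1977.
\bibitem[MT]{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture} and \emph{The geometrization conjecture}, Clay Math. Monographs 3 (2007) and 5 (2014); accounts of Perelman's proof.
\bibitem[Mun]{Mun} J.~Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960).
\bibitem[Pet]{Pet} P.~Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990).
\bibitem[PW]{PW} C.~Pro and F.~Wilhelm, \emph{Stability, finiteness and dimension four}, arXiv:2006.02450.
\bibitem[Sab]{Sab} S.~Sabourau, \emph{Systolic volume and minimal entropy of aspherical manifolds}, J. Differential Geom. 74 (2006).
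\bibitem[Thu]{Thu} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\end{thebibliography}

\end{document}
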